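# The Conduché theorem for (∞,n)-categories and enriched algebrads

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the exponentiable functors of $(\infty,n)$-categories for all $1\le n\le\infty$. We deduce that for $n\ge2$ they are not classified by any flagged $(\infty,n)$-category, which answers a question of Ayala and Francis for this notion of exponentiability. The characterization is a case of a Conduché theorem for enriched algebrads over an algebraic pattern, which also gives Day convolution for $(\infty,n)$-operads. For unenriched algebrads we give a necessary and sufficient criterion over every sound pattern, and determine exactly when it agrees with the sufficient criterion of Blom, Loubaton and Ruit.

## 1. Introduction

"Category" means $\infty$-category, and $\mathrm{Cat}_n$ is the category of $(\infty,n)$-categories. A morphism is *exponentiable* if pullback along it has a right adjoint.

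### Previous results

Giraud [Gir64] and Conduché [Con72] characterized the exponentiable functors of ordinary categories. The version for $\mathrm{Cat}_1$ is due to Lurie [HA, §B.3] and Ayala–Francis–Rozenblyum [AFR18]. Ayala and Francis [AF20] showed that these functors are classified by a flagged category of correspondences. They asked for the $(\infty,n)$-categorical counterparts, and whether these are classified by flagged $(\infty,n)$-categories.

For $n\ge 2$, the results I know concern special classes:

- Functors to a cell are exponentiable [BSP21].
- So are discrete Conduché functors and (co)cartesian fibrations [Lou24]; see also [AHM26].
- A locally cocartesian fibration is exponentiable exactly when it is cocartesian [GHe26].

For categories enriched in a quantaloid there is a full criterion [CHS06], whose two conditions anticipate the shape of Theorem C below.

Day convolution is exponentiation of operads. Sufficient conditions for it were given in [HA, Hin20, NS22], and characterizations in the strict setting in [Pis14, TC26]. The most general result is due to Blom, Loubaton and Ruit [BLR26]. It concerns *algebrads*, the weak Segal fibrations of [CH21], over an algebraic pattern $\mathcal O$. They prove that a map $X\to Y$ of algebrads is exponentiable if the following holds.

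> **(CC)** For all active maps $x\overset h\rightsquigarrow y\overset u\rightsquigarrow e$ in $Y$ with $e$ elementary, and every lift $\beta$ of $uh$ to $X$, the category of factorizations of $\beta$ over $(h,u)$ is weakly contractible.

They prove the converse for *robust* patterns. Robustness comprises soundness, saturation, and several further conditions, including finiteness conditions.

### New results

Let $C_i$ be the $i$-cell. The *iterated hom functors* of $f\colon X\to Y$ are $f$ itself and, recursively, the functors $X'(x,z)\to Y'(gx,gz)$ induced by an iterated hom functor $g\colon X'\to Y'$.

Suppose such a $g$ is a functor of $(\infty,m)$-categories with $m\geq1$. Choose objects $x,z\in X'$ and $y\in Y'$, and cells $a\colon C_i\to Y'(gx,y)$ and $b\colon C_j\to Y'(y,gz)$ with $i,j<m$. Composition gives a functor

$$\int^{w\in X'_y}X'(x,w)_a\times X'(w,z)_b\longrightarrow X'(x,z)\times_{Y'(gx,gz)}(C_i\times C_j).\tag{1}$$

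Subscripts denote pullbacks. The coend is the realization in $\mathrm{Cat}_{m-1}$ of the two-sided bar construction.

**Theorem A.** *Let $1\le n\le\infty$. For a functor $f\colon X\to Y$ of $(\infty,n)$-categories, the following are equivalent.*

1. *$f$ is exponentiable.*
2. *All the functors (1) are equivalences.*
3. *The base change of $f$ along every composable pair of cells $C_i\sqcup_{C_k}C_j\to Y$, with $k<i,j\le n$, is exponentiable.*

**Theorem B.** *For $2\le n\le\infty$, no flagged $(\infty,n)$-category classifies the exponentiable functors of $(\infty,n)$-categories.*

Call an active map $w\colon y'\rightsquigarrow y$ *locally invertible* if $\iota w$ is inert for every inert $\iota\colon y\rightarrowtail e$ with $e$ elementary. Call $\mathcal O$ *separated* if such a $w$ is invertible whenever $y$ admits an active map to an elementary object.

Extendable patterns are separated, since there an active map is determined by its components. Robust patterns are separated by condition (3) of [BLR26, Definition 7.10] alone. The remaining terms in the next theorem are defined in §2.

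**Theorem C.** *Let $\mathcal O$ be any algebraic pattern and $\mathcal V$ a base of enrichment, for example $\mathrm{Cat}_n$ with $0\le n\le\infty$. A map $f\colon X\to Y$ of $\mathcal V$-algebrads is exponentiable if:*

- **(E1)** *the maps induced by $f$ on objects of operations are exponentiable in $\mathcal V$;*
- **(E2)** *the composition map $c_W$ is an equivalence for every box $W$ in $Y$.*

*If $\mathcal O$ is separated, these conditions are also necessary. The same statements hold for flagged $\mathcal V$-algebrads.*

When $\mathcal V$ is the category of spaces, (E1) is automatic and (E2) is (CC). So Theorem C contains Theorems A and B of [BLR26], with robustness weakened to separatedness.

In particular it proves that (CC) is necessary for $G$-operads. The verification of robustness for that case in [BLR26, §7.4] uses that taking orbits preserves pullbacks, which fails for $G/1\to G/G\leftarrow G/1$ when $G\ne1$.

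Sound patterns need not be separated. In $\mathbb F_*\times\mathbb F_*$, the active map $(\langle0\rangle,\langle2\rangle)\rightsquigarrow(\langle0\rangle,\langle1\rangle)$ is locally invertible. For such patterns (CC) has to be modified.

With notation as in (CC), let $\mathcal F(h)$ be the category of active factorizations $x\rightsquigarrow y'\rightsquigarrow y$ of $h$ whose second map is locally invertible in the pattern $Y$. Write $\mathrm{Fact}$ for categories of factorizations into two active maps, and put

$$\mathcal F(\beta\mid u,h)=\mathcal F(h)\times_{\mathrm{Fact}_Y(uh)}\mathrm{Fact}_X(\beta).$$

**Theorem D.** *Let $\mathcal O$ be sound. A map of unenriched $\mathcal O$-algebrads is exponentiable if and only if every $\mathcal F(\beta\mid u,h)$ is weakly contractible. Condition (CC) characterizes the exponentiable maps if and only if $\mathcal O$ is separated.*

For patterns that are neither sound nor separated, we prove only sufficiency.

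The main tool is a formula for free algebrads over an arbitrary pattern, Theorem 3.2. It is modelled on the fact behind Fox's calculus [Fox53]: the augmentation ideal of a free algebra is a free module on the generators. We use the tree model of [BLR26], but none of its exponentiability theorems.

## 2. The setting

### 2.1. A formal lemma

Let $\mathcal E$ be a presheaf category, $L\colon\mathcal E\to\mathcal C$ the localization at a set $S$ of maps, and $f\colon X\to Y$ a map in $\mathcal C$. Call $A\in\mathcal E_{/Y}$ *good* if

$$\gamma\colon L(X\times_YA)\to X\times_YLA$$

is an equivalence. Objects of $\mathcal C_{/Y}$ are good.

Let $F\colon\mathcal E_{/Y}\to\mathcal C$ be the colimit-preserving functor with $F(r)=X\times_YLr$ on representables. The source of $\gamma$ preserves colimits, so $\gamma$ factors naturally as

$$L(X\times_YA)\to F(A)\to X\times_YLA.$$

The first map is an equivalence if $A$ is an iterated colimit of good representables.

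**Lemma 2.1.** *(a) If $f$ is exponentiable, good objects are closed under colimits. (b) If $F$ inverts all maps of $S$ over $Y$, then $f$ is exponentiable.*

*Proof.* In (a), both sides of $\gamma$ preserve colimits. In (b), $F$ restricts to a colimit-preserving functor on $\mathcal C_{/Y}$. The factorization exhibits $X\times_Y-$ as a retract of this functor. So $X\times_Y-$ preserves colimits, and the adjoint functor theorem applies. ∎

### 2.2. Bases of enrichment

Let $K$ be a small category with a terminal object $1$, and let $\mathcal K=\mathrm{PSh}(K)$. A presheaf is *weakly contractible* if its colimit is contractible. Let $\Sigma$ be a set of maps between weakly contractible presheaves, and let $\ell\colon\mathcal K\to\mathcal V$ be the localization at $\Sigma$. We call $\mathcal V$ a *base* if it is cartesian closed and contains the representables.

For example, $\mathrm{Cat}_n$ is a base with $K=\Theta_n$ and $\Sigma$ the Segal and completeness maps; see [Rez10], and [Lou24] for $n=\infty$. These maps have representable targets.

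We identify spaces with constant presheaves. A colimit indexed by a space is called a *sum* and written $\coprod$. We use three facts.

**(V1)** $\mathcal V$ contains all spaces and is closed under sums in $\mathcal K$. Indeed, maps out of a weakly contractible presheaf commute with sums. Hence a map over a space is an $\ell$-equivalence if and only if its fibres are.

**(V2)** $\ell$ preserves finite products. Indeed, $\ell(Z\times Z')$ and $\ell Z\times\ell Z'$ preserve colimits in each variable and agree on representables.

**(V3)** A map $M\to N$ in $\mathcal V$ is exponentiable if and only if pullback along it takes the maps of $\Sigma$ over $N$ to $\ell$-equivalences. This is Lemma 2.1, since representables are good.

### 2.3. Trees

Fix a small algebraic pattern $\mathcal O$. This is a category with an inert–active factorization system and a class of elementary objects, closed under equivalence. Write $\mathcal O^{\rm el}_{x/}$ for the category of inert maps from $x$ to elementary objects.

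A *forest* is a chain $t=(t_0\rightsquigarrow\dots\rightsquigarrow t_n)$ of active maps. It is a *tree* if $t_n$ is elementary. Trees of length $0$ are *roots*, and trees of length $1$ are *corollas*. For $\iota\colon t_j\rightarrowtail e$, inert–active factorization gives a tree $t^\iota=(t_0^\iota\rightsquigarrow\dots\rightsquigarrow t_j^\iota=e)$.

Let $\Omega$ be the category of trees of [BLR26, §3]. Each forest $t$ defines a presheaf $[t]$ on $\Omega$, representable if $t$ is a tree. For a presheaf $A$ put $A(t)=\mathrm{Map}([t],A)$. We use the following results from [BLR26].

**(T1)** (Proposition 3.13.) The elements of $[t]$ are the pairs $(\phi\colon[r]\to[n],\ \iota\in\mathcal O^{\rm el}_{t_{\phi(r)}/})$. Such a pair is an element on the tree $\phi^*t^\iota$. The category of elements with $\phi(r)=j$ is the product of the category of such $\phi$ with $(\mathcal O^{\rm el}_{t_j/})^{\rm op}$.

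**(T2)** (Proposition 3.20, Lemma 4.4.) For every presheaf $A$ and every active $h\colon x\rightsquigarrow y$,

$$A(x)\simeq\lim_{x\rightarrowtail e}A(e),\qquad A(h)\simeq A(x)\times_{\lim_\iota A(x^\iota)}\lim_{\iota\in\mathcal O^{\rm el}_{y/}}A(h^\iota).$$

Thus $[x]$ and $[h]$ are iterated colimits of roots and of the corollas $[h^\iota]$.

Let $\mathrm{Sp}[t]\subset[t]$ consist of the elements for which $\phi$ lands in the spine of $\Delta^n$. Define $\Gamma[t]\subset[t]$ in the same way from $\Gamma^n=\Delta^{\{0,\dots,n-1\}}\cup\Delta^{\{n-1,n\}}$. A presheaf is *Segal* if it is local for $\mathrm{Sp}[t]\to[t]$ for all trees $t$.

**(T3)** (Remark 5.11, Proposition 4.12, Theorem D.) Being Segal is equivalent to being local for $\Gamma[t]\to[t]$ for all trees of length at least $2$. It implies the Segal condition for all forests. Algebrads are equivalent to the Segal presheaves $A$ for which each Segal space $A_e\colon[q]\mapsto A(e=\dots=e)$ is complete.

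Elements of $A(x)$ are *colours*, and elements of $A(h)$ are *arrows*. An arrow over a corolla is an *operation*. The restrictions $\eta^\iota\in A(h^\iota)$ of an arrow $\eta$ are its *components*.

### 2.4. Enriched algebrads

From now on, $\mathcal E$ is the category of functors $A\colon\Omega^{\rm op}\to\mathcal K$ whose values on roots are spaces. It is the category of presheaves on a localization of $\Omega\times K$. Its limits and colimits are computed objectwise.

A *flagged $\mathcal V$-algebrad* is an object of $\mathcal E$ that takes values in $\mathcal V$ and is Segal at each $k\in K$. It is a *$\mathcal V$-algebrad*, or *complete*, if each Segal space $A_e(1)$ is complete. Let $L$ be the localization of $\mathcal E$ onto the flagged $\mathcal V$-algebrads.

For $\mathcal O=*$, these are the flagged and the complete $\mathcal V$-enriched categories [Lur09, §1.2], [GH15], [Hau15]. For $\mathcal O=\mathbb F_*$ and $\mathcal V=\mathrm{Cat}_{n-1}$, we call the complete ones $(\infty,n)$-operads.

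For a presheaf of spaces $A$ and $Z\in\mathcal K$, let $A\otimes Z$ be the external product. Let $A\odot Z$ be its reflection into $\mathcal E$. The representables of $\mathcal E$ are the objects $[t]\odot k$, for $t$ a tree and $k\in K$. The functor $L$ is the localization at the following maps:

- **(S1)** $\mathrm{Sp}[t]\odot k\to[t]\odot k$ for trees $t$, or alternatively $\Gamma[t]\odot k\to[t]\odot k$;
- **(S2)** $[u]\odot Z\to[u]\odot Z'$ for corollas $u$ and maps $Z\to Z'$ in $\Sigma$.

Write $A^h(\bar x,\bar y)$ for the fibre of $A(h)\to A(x)\times A(y)$. By (T2),

$$A^h(\bar x,\bar y)\simeq\lim_\iota A^{h^\iota}(\bar x^\iota,\bar y^\iota).$$

Condition **(E1)** says that $X^u(\bar y,\bar e)\to Y^u(f\bar y,f\bar e)$ is exponentiable in $\mathcal V$ for all corollas $u$ and all colours $\bar y,\bar e$.

For **(E2)**, fix a tree $t=(x\overset h\rightsquigarrow y\overset u\rightsquigarrow e)$. Let $t^{(p)}=(x\rightsquigarrow y=\dots=y\rightsquigarrow e)$, with $p+1$ copies of $y$. A map $W\to Y(t)$ in $\mathcal K$ gives maps $W\to Y(t^{(p)})$ by degeneracy. Composition then defines

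$$c_W\colon\ \ell\,\big|X(t^{(\bullet)})\times_{Y(t^{(\bullet)})}W\big|\longrightarrow X(uh)\times_{Y(uh)}\ell W.$$

A *box* in $Y$ is specified by such a tree, colours $\bar x,\bar y,\bar e$ of $Y$, and:

- a functor $a\colon\mathcal O^{\rm el}_{y/}\to\mathcal V$ with natural maps $a(\iota)\to Y^{h^\iota}(\bar x^\iota,\bar y^\iota)$;
- a map $b\to Y^u(\bar y,\bar e)$ in $\mathcal V$.

The box is the resulting map $W=(\lim a)\times b\to Y(t)$.

One case of $c_W$ is immediate. Suppose $h$ is an identity and $W\to Y(t)$ factors through the degeneracy $Y(u)\to Y(t)$. Then the simplicial object has an extra degeneracy, and $c_W$ is the map

$$\ell\big(X(u)\times_{Y(u)}W\big)\to X(u)\times_{Y(u)}\ell W.\tag{2}$$

This is an equivalence if $W\in\mathcal V$.

## 3. A formula for free algebrads

### 3.1. Markings

A *marking* of a presheaf of spaces labels each operation as *trivial* or *positive*, invariantly under equivalence, subject to three rules.

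- **(M1)** An operation and its components have the same label.
- **(M2)** Degenerate operations are trivial, and trivial operations lie over equivalences of $\mathcal O$.
- **(M3)** For an element on a tree of length $2$, the edge $02$ is trivial if and only if the edges $12$ and $01$ are both trivial.

In (M3), if the edge $12$ is trivial then the middle object is elementary, so the edge $01$ is an operation.

The rules are conditions on individual elements. So the functor of markings takes colimits to limits, and is represented by a presheaf of sets $\mathbb M$.

**Lemma 3.1.** *$\mathbb M$ is Segal.*

*Proof.* Let $t$ be a tree of length $n\ge2$, and mark $\Gamma[t]$. The remaining operations of $[t]$ are the edges $(i,n)$ with $i<n-1$ and their components. Their labels are forced by (M3) and (M1), so an extension is unique.

If $(n-1,n)$ is positive, label all of them positive. This satisfies the rules. If $(n-1,n)$ is trivial, then $t_{n-1}\simeq t_n$. In that case pull the marking back along the degeneracy $[t]\to[t_0\rightsquigarrow\dots\rightsquigarrow t_{n-1}]$. ∎

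A marking of $A\in\mathcal E$ means a map $A\to\mathbb M$. By the lemma it extends uniquely to $LA$.

### 3.2. The formula

Fix an elementary object $e$, which we suppress from the notation. Statements involving the following objects are meant for every $e$. For $A\in\mathcal E$ define a bisimplicial object of $\mathcal K$ by

$$Q_{p,q}(A)=\coprod_{s\colon[p]\to\mathcal O^{\rm act}_{/e}}A(s_0\rightsquigarrow\dots\rightsquigarrow s_p\rightsquigarrow\underbrace{e=\dots=e}_{q+1}).$$

Suppose $A$ is marked.

- $P_{p,q}(A)\subset Q_{p,q}(A)$ is the summand where the edge $s_p\rightsquigarrow e$ is positive and the last $q$ edges are trivial. By (M2) and (M3) it is a bisimplicial subobject.
- $A^+=P_{0,0}(A)$ is the object of positive operations.
- $A^0\subset A_e$ is the simplicial subobject where all edges are trivial.

Let $B$ be a marked flagged $\mathcal V$-algebrad. Put $B_0=\coprod_xB(x)$ and $B_1=\coprod_hB(h)$, summing over all objects and all active maps of $\mathcal O$. For $A\to B$ define

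$$D^B_{p,q}(A)=P_{p,q}(A)\times_{P_{p,q}(B)}P_{1+p,q+1}(B).$$

Here $1+p$ adds a first vertex and $q+1$ adds a last vertex. The Segal condition for $B$ gives

$$D^B_{p,q}(A)\simeq B_1\times_{B_0}P_{p,q}(A)\times_{B(e)}B^0_1.\tag{3}$$

Let $D^B(A)$ be the realization in $\mathcal K$. Restricting to the two added vertices gives a map $D^B(A)\to B^+$.

**Theorem 3.2.** *Let $A\in\mathcal E$ be marked and let $B=LA$.*

1. *$B^0$ is the free flagged $\mathcal V$-category on $A^0$.*
2. *$D^B(A)\to B^+$ is an $\ell$-equivalence.*

*Proof.* By (M3), $B^0$ is a flagged $\mathcal V$-category. The two added vertices provide extra degeneracies, so $D^B(B)\simeq B^+$. The functors $(-)^0$ and $D^B$ preserve colimits on $\mathcal E_{/B}$. It therefore suffices to show that they take the maps (S1) and (S2) over $B$ to local equivalences.

A map (S2) is an objectwise $\ell$-equivalence, since its fibres over $[u]$ are $1\to1$ or $Z\to Z'$ (Lemma 4.1(a) below). The claim for these maps follows from (3), (V1) and (V2), because $B_0$ and $B(e)$ are spaces.

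The map $\Gamma[t]\to[t]$ is an equivalence on roots. Hence $\Gamma[t]\odot k\to[t]\odot k$ is a pushout of $\Gamma[t]\otimes k\to[t]\otimes k$ in $\mathrm{PSh}(\Omega\times K)$. Our functors make sense there and are computed separately at each object of $K$. So we may assume that $B$ is a Segal presheaf of spaces and consider $\Gamma[t]\to[t]$ over $B$.

*Step 1: the new cells.* Let $t$ have length $n\geq2$, and let $m$ be least such that the edge $(m,n)$ is trivial. By (M3) and (M1), the edge $(i,n)$ and its components are trivial exactly when $i\ge m$. By (M2) we may assume $t_m=\dots=t_n$. Let $U$ be the space of inert maps $t_n\rightarrowtail e$.

Consider elements of $[t]$ on trees ending in $e$. By (T1), those outside $\Gamma[t]$ are the pairs $(\phi,\iota)$ where $\phi$ ends at $n$, $\phi(0)<n-1$, and $\iota\in U$.

Such an element lies in $[t]^0$ exactly when $\phi(0)\ge m$. So $\Gamma[t]^0\to[t]^0$ is an equivalence if $m\ge n-1$. Otherwise it is a pushout of $U\times(\Gamma^{n-m}\subset\Delta^{n-m})$. This proves the first assertion.

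Such an element, with $\phi\colon[p+1+q]\to[n]$, lies in $P_{p,q}$ exactly when $\phi(p)<m\le\phi(p+1)$. If $m=0$ there are none. If $m>0$, write $\Delta^{a,b}$ for the representable bisimplicial set. The trees $t^\iota$ give a map $U\times\Delta^{m-1,n-m}\to P([t])$. Comparing complements in each bidegree shows that $P(\Gamma[t])\to P([t])$ is a pushout of

$$U\times\big(\Delta^{m-1,n-m-1}\subset\Delta^{m-1,n-m}\big)\ \text{ if }m<n,\qquad U\times\big(\{(n-1,0)\}\subset\Delta^{n-1,0}\big)\ \text{ if }m=n.\tag{4}$$

The first inclusion omits the last vertex in the second variable. Both inclusions preserve the vertex that is last in the first variable and first in the second.

*Step 2: the new cells do not change $D^B$.* For a bisimplicial space $Z$ over $P(B)$, put

$$\Psi(Z)=|Z\times_{P(B)}P_{1+\bullet,\bullet+1}(B)|.$$

The functor $\Psi$ preserves colimits, and $D^B=\Psi\circ P$. We claim that for any map $\Delta^{a,b}\to P(B)$, the inclusion of the vertex $(a,0)$ induces an equivalence on $\Psi$.

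The space $\Psi(\Delta^{a,b})$ is the colimit, over $(\Delta_{/[a]}\times\Delta_{/[b]})^{\rm op}$, of the fibres of $P_{1+p,q+1}(B)\to P_{p,q}(B)$. By (3), this diagram inverts every morphism that preserves the first vertex in the first variable and the last vertex in the second.

Consider the functor $(\phi,\psi)\mapsto(\phi(0),\psi(q))$ to $[a]\times[b]^{\rm op}$. It has the fully faithful adjoint $(i,j)\mapsto(\{i,\dots,a\},\{0,\dots,j\})$, and the diagram inverts the adjunction morphisms. So the diagram factors through this localization. Localizations are cofinal and $(a,0)$ is terminal in $[a]\times[b]^{\rm op}$, which proves the claim.

By two-out-of-three, $\Psi$ inverts the maps (4). This proves the second assertion. ∎

By (M3), invertible operations are trivial. Hence *$B$ is complete if every $B^0$ is complete.*

We will use a one-sided form of the theorem. Put

$$R^B_p(A)=P_{p,0}(A)\times_{P_{p,0}(B)}P_{1+p,0}(B)\simeq B_1\times_{B_0}P_{p,0}(A).$$

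**Corollary 3.3.** *Suppose that $A^0$ is a flagged $\mathcal V$-category and that $P_{p,q+1}(A)\simeq P_{p,q}(A)\times_{A(e)}A^0_1$ for all $p,q$. Let $B=LA$. Then $A^0\simeq B^0$, and $|R^B_\bullet(A)|\to B^+$ is an $\ell$-equivalence.*

*Proof.* The first claim is Theorem 3.2(1). Put $R_{p,q}=P_{p,q}(A)\times_{P_{p,q}(B)}P_{1+p,q}(B)$. By the hypothesis and (3), the natural map $R_{p,q+1}\to D^B_{p,q}(A)$ is an equivalence. The last vertex gives an extra degeneracy, so $|R_{p,\bullet+1}|\simeq R_{p,0}$. Now apply Theorem 3.2(2). ∎

## 4. Decorated spines

A *decoration* of a forest $t$ is a family of functors $a_j\colon\mathcal O^{\rm el}_{t_j/}\to\mathcal K$ for $1\le j\le n$. Using (T1), define $\mathrm{Sp}(t;a)\in\mathcal E$ over $\mathrm{Sp}[t]$ by its fibres. The fibre over $(\phi,\iota)$ is $1$ if $\phi$ is constant, and $a_j(\iota)$ if $\phi$ has image $\{j-1,j\}$.

Let $\partial[t]=\coprod_j[t_j]$ be the part where $\phi$ is constant. Mark $\mathrm{Sp}[t]$ by declaring the operations in $\partial[t]$ trivial. The other operations are positive, and we call them *generators*.

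**Lemma 4.1.**

*(a) If $Z$ is weakly contractible, then $\mathrm{Sp}[t]\odot Z\simeq\mathrm{Sp}(t;Z)$, where the decoration is constant.*

*(b) For $h\colon x\rightsquigarrow y$, a map $\mathrm{Sp}(h;a)\to Y$ is the same as colours $\bar x,\bar y$ together with natural maps $a(\iota)\to Y^{h^\iota}(\bar x^\iota,\bar y^\iota)$.*

*Proof.* (a) The object $\mathrm{Sp}(t;Z)$ is the pushout of $\mathrm{Sp}[t]\otimes Z$ along $\partial[t]\otimes Z\to\partial[t]$. The reflection into $\mathcal E$ inverts this last map, since $\partial[t]$ is a colimit of roots.

(b) A map gives such data by passing to fibres over the operations $h^\iota$. Fix the colours. The functor $a\mapsto\mathrm{Sp}(h;a)$ preserves colimits as a functor to objects under $\partial[h]$. So it suffices to treat $a=\mathrm{Map}(\iota,-)\times k$. By (T1), $\mathrm{Sp}(h;a)$ is then the pushout of $[h^\iota]\otimes k$ along $\partial[h^\iota]\otimes k\to\partial[h]$. Both kinds of data reduce to a map $k\to Y^{h^\iota}(\bar x^\iota,\bar y^\iota)$. ∎

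Fix a map $f\colon X\to Y$ of flagged $\mathcal V$-algebrads and a map $G=\mathrm{Sp}(t;a)\to Y$. Put

$$T=L\,\mathrm{Sp}[t],\qquad H=LG,\qquad A=X\times_YG,\qquad B=LA,\qquad B'=X\times_YH.$$

The object $T$ is a presheaf of spaces, namely the ordinary Segal completion of $\mathrm{Sp}[t]$. The other objects lie over $T$ and inherit its marking. For an arrow $\eta$ of $T$, a subscript $\eta$ denotes the fibre over $\eta$. We study $\gamma\colon B\to B'$ one fibre at a time.

An element of $\mathrm{Sp}[t]$ has at most one nondegenerate consecutive edge. So $G^0$ is constant with value $G(e)$, and $P(G)$ is constant with value $G^+$. Therefore

$$A^0=X_e\times_{Y_e}G(e),\qquad P(A)=Q(X)\times_{Q(Y)}G^+.$$

Since $X$ and $Y$ are Segal, Corollary 3.3 applies to $A$, as well as to $G$ and $\mathrm{Sp}[t]$. It has three consequences.

**(F1)** $T$ and $H$ have the colours of $\mathrm{Sp}[t]$, and their trivial operations are identities. Moreover $A^0\simeq B^0\simeq B'^0$. So $\gamma$ is an equivalence on colours and over trivial operations. The objects $T$ and $H$ are complete, and $B$ is complete if $X$ and $Y$ are.

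**(F2)** $T_1\times_{T_0}\mathrm{Sp}[t]^+\simeq T^+$. That is, each positive operation $\beta$ of $T$ has a contractible space of factorizations $\beta\simeq g\circ\eta$ with $g$ a generator and $\eta$ an arrow.

**(F3)** $R^H_\bullet(G)$ is constant with value $H_1\times_{H_0}G^+$. Its fibre over $\beta=g\circ\eta$ is

$$W_\beta=H_\eta\times G_g\simeq\big(\lim_\iota H_{\eta^\iota}\big)\times G_g,$$

and $\ell W_\beta\simeq H_\beta$. In particular $\ell G_g\simeq H_g$. If the decoration takes values in $\mathcal V$, then $W_\beta$ is a box in $Y$.

**Lemma 4.2.** *Let $\beta=g\circ\eta$, and suppose every $\gamma_{\eta^\iota}$ is an equivalence. Then $\gamma_\beta$ is an equivalence if and only if $c_{W_\beta}$ is.*

*Proof.* By (T2) and (F1), $\gamma_\eta$ is an equivalence. Consider the square

$$\begin{array}{ccc}|R^B_\bullet(A)|_\beta&\longrightarrow&B_\beta\\ \downarrow&&\ \ \downarrow{\scriptstyle\gamma_\beta}\\ |R^{B'}_\bullet(A)|_\beta&\longrightarrow&B'_\beta.\end{array}\tag{5}$$

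The top map is an $\ell$-equivalence by Corollary 3.3. By (F2), the fibres on the left are the fibres over the pair $(\eta,g)$. So in each degree the left map is a base change of $\gamma_\eta$, and it is an equivalence.

Finally,

$$R^{B'}_p(A)\simeq Q_{1+p,0}(X)\times_{Q_{1+p,0}(Y)}R^H_p(G).$$

By (F3), the degeneracies identify the fibre of $R_p^H(G)$ over $\beta$ with $W_\beta$, and $H_\beta\simeq\ell W_\beta$. So $\ell$ applied to the bottom map of (5) is $c_{W_\beta}$. Both objects on the right lie in $\mathcal V$, and the lemma follows. ∎

**Lemma 4.3.** *Let $I$ be the smallest equivalence-invariant class of operations of $T$ that contains the identities, and contains $g\circ\eta$ whenever $g$ is a generator and all components of $\eta$ lie in $I$. Then $I$ contains every operation.*

*Proof.* We first show that $\beta\circ\eta'\in I$ whenever $\beta$ and all components of $\eta'$ lie in $I$. We use induction on the construction of $\beta$. The case of an identity is clear.

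If $\beta=g\circ\eta$, then $\beta\circ\eta'\simeq g\circ(\eta\circ\eta')$. Each component of $\eta\circ\eta'$ has the form $\eta^\iota\circ\eta''$, where the components of $\eta''$ are among those of $\eta'$. It lies in $I$ by induction, so $\beta\circ\eta'\in I$.

Let $T'\subset T$ consist of the elements all of whose operations lie in $I$. For a tree $s$, each operation of $[s]$ outside $\Gamma[s]$ is the composite of an operation and an arrow of $\Gamma[s]$. Hence $T'$ is Segal. It contains the image of $\mathrm{Sp}[t]$, so the monomorphism $T'\to T$ has a section. ∎

## 5. Proof of Theorem C

### Sufficiency in the flagged case

Assume (E1) and (E2). By (F1), (F3) and Lemmas 4.2 and 4.3, every spine with a $\mathcal V$-valued decoration is good. In particular the representables $[s]\odot k$ are good when $s$ is a root or a corolla. So the functor $F$ of §2.1 agrees with $L(X\times_Y-)$ on iterated colimits of these. We check the hypothesis of Lemma 2.1(b).

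For (S1), the object $\mathrm{Sp}[t]\odot k=\mathrm{Sp}(t;k)$ is such a colimit by (T2), and it is good. Hence

$$F(\mathrm{Sp}[t]\odot k)\simeq L\big(X\times_Y\mathrm{Sp}(t;k)\big)\simeq X\times_YL\,\mathrm{Sp}(t;k)\simeq F([t]\odot k).$$

For (S2), source and target are again such colimits. It suffices to show that

$$X\times_Y\mathrm{Sp}(u;Z)\to X\times_Y\mathrm{Sp}(u;Z')$$

is an objectwise $\ell$-equivalence. Consider its fibre over an element $(\phi,\iota)$ of $[u]$. If $\phi$ is constant, this is an equivalence. Otherwise, fix also the colours in $X$. By the Segal condition, the map becomes the product of a fixed object with the pullback of $Z\to Z'$ along some $X^{u^\iota}(\bar y,\bar e)\to Y^{u^\iota}(f\bar y,f\bar e)$. It is an $\ell$-equivalence by (E1) and (V1)–(V3).

So $f^*$ has a right adjoint $f_*$ on flagged $\mathcal V$-algebrads.

### Sufficiency in the complete case

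Let $X$ and $Y$ be complete. We show that $f_*$ preserves completeness.

Let $J$ be the nerve of the contractible groupoid on two objects, pulled back along $\Omega\to\Delta$. Completeness is locality for the maps $J\times[e]\to[e]$. The trees consisting of equivalences form a sieve $\Delta\times(\mathcal O^{\rm el})^{\rm op}\subset\Omega$ [BLR26, §6]. The presheaves $[e]$ and $J\times[e]$ are empty outside this sieve. They are Segal, because $\Gamma[s]$ can map to them only if $s$ lies in the sieve.

Pulling back $J\times[e]\to[e]$ along $f$ gives $J\times X'\to X'$, where $X'=X\times_Y[e]$ is also empty outside the sieve. Maps out of these two objects are therefore maps of $\mathcal O^{\rm el}$-diagrams of flagged $\mathcal V$-categories.

Each functor $J\times X'_{e'}\to X'_{e'}$ is fully faithful and essentially surjective. Complete $\mathcal V$-categories are local for such functors [Lur09, Theorem 1.2.13]. So every complete algebrad is local for $J\times X'\to X'$. By adjunction, and since $Y$ is complete, $f_*$ preserves completeness.

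### Necessity

Let $\mathcal O$ be separated. We first show that $\mathrm{Sp}(h;a)$ is good for *every* $f$, whenever $h$ has length one and $a$ takes values in $\mathcal V$.

The elementary colours of $T=L[h]$ lie in two layers, $0$ and $1$, coming from the source and the target of $h$. By (F2), every positive operation has its output in layer $1$. If $\beta=g\circ\eta$, the components of $\eta$ have outputs in layer $0$, so they are trivial.

Thus $\eta$ lies over a locally invertible map. By separatedness this map is invertible, and by (T2) $\eta$ is then an identity. So $c_{W_\beta}$ is the equivalence (2). By Lemma 4.2, $\mathrm{Sp}(h;a)$ is good. The presheaves $[y]$ are good as well, by (F1) and (F2).

Now let $f$ be exponentiable. By Lemma 2.1(a), any decorated spine that is a colimit of these objects is good. In the complete case, apply that lemma to the localization onto complete objects. This gives the same conclusion, because $H$ and $B$ are already complete by (F1).

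*Proof of (E2).* Take a box $(\lim a)\times b$ over $t=(h,u)$. Decorate $t$ by $a$ and the constant functor $b$. By Lemma 4.1(b) we obtain a map

$$G=\mathrm{Sp}(h;a)\sqcup_{[y]}\mathrm{Sp}(u;b)\to Y,$$

and $G$ is good. Let $\beta=g\circ\eta$ be the composite of the two edges of $t$ in $T$. The components of $\eta$ are generators, so $H_{\eta^\iota}\simeq a(\iota)$ by (F3). Thus $W_\beta$ is the given box, and $c_{W_\beta}$ is an equivalence by Lemma 4.2.

*Proof of (E1).* Let $Z$ be weakly contractible, with a map $Z\to Y^u(\bar y,\bar e)$. Then $\mathrm{Sp}(u;Z)=[u]\odot Z$ is a colimit of objects $[u]\odot k$, so it is good. Apply Lemma 4.2 to the generator $u$. It shows that (2) is an equivalence for $W=Z$.

Hence pullback along $X(u)\to Y(u)$ takes each map of $\Sigma$ over $Y^u(\bar y,\bar e)$ to an $\ell$-equivalence. Pass to fibres over the colours of $X$ and apply (V3). ∎

**Corollary 5.1 (Day convolution).** *Let $\mathcal O$ be separated. A $\mathcal V$-algebrad $X$ is exponentiable if and only if the maps*

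$$\int^{\bar y}X^h(\bar x,\bar y)\times X^u(\bar y,\bar e)\to X^{uh}(\bar x,\bar e)$$

*are equivalences. In particular, the operad underlying a symmetric monoidal $(\infty,n)$-category is exponentiable among $(\infty,n)$-operads.*

*Proof.* When $Y$ is terminal, (E1) holds by cartesian closure, and $c_W=c_1\times W$. The displayed maps are the fibres of $c_1$.

In the monoidal case, each $\bar x$ has an arrow $\bar x\to\bar y$ over $h$ such that precomposition gives equivalences $X^v(\bar y,-)\simeq X^{vh}(\bar x,-)$ for all active $v$. This identifies the bar construction with the one for $h=\mathrm{id}$, to which (2) applies. ∎

## 6. Functors of (∞,n)-categories

### Proof of Theorem A

The terminal pattern is separated. Its $\mathrm{Cat}_{m-1}$-algebrads are the $(\infty,m)$-categories; see [BSP21, Hau15], and [Gol23] for $m=\infty$. For a functor $g\colon X'\to Y'$, condition (E1) says that the hom functors are exponentiable. Condition (E2) says that (1) is an equivalence when the cells are replaced by arbitrary objects of $\mathrm{Cat}_{m-1}$.

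Under (E1), both sides of (1) preserve colimits separately in $a$ and $b$. Cells generate $\mathrm{Cat}_{m-1}$ under colimits. So Theorem C gives:

> **(∗)** $g$ is exponentiable if and only if its hom functors are exponentiable and the maps (1) for $g$ itself are equivalences.

Iterating (∗) proves that statement 1 implies statement 2.

For finite $n$, the converse follows by induction, since all maps of spaces are exponentiable. Now let $n=\infty$. Each map (1) for a base change of $f$ is one of the maps (1) for $f$, so statement 2 is stable under base change. The maps of $\Sigma$ have representable targets, so by (V3) we may assume $Y\in\Theta$.

All sufficiently iterated homs of such a $Y$ are empty or terminal. Every functor to an empty or terminal object is exponentiable. Downward induction using (∗) then shows that $f$ is exponentiable.

Statement 1 implies statement 3 because exponentiability is stable under base change. Conversely, the cells $a,b$ in a $k$-fold iterated hom of $Y$ define a functor $C_{i+k+1}\sqcup_{C_k}C_{j+k+1}\to Y$. The corresponding map (1) for $f$ is also one of the maps (1) for this base change. So statement 3 implies statement 2. ∎

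As a check, we recover the theorem of [BSP21] that every functor to a cell is exponentiable. The nonempty iterated homs of a cell are cells, and their endomorphism objects are terminal. So in (1) one of $a,b$ is constant at an identity, and the bar construction has an extra degeneracy.

### Proof of Theorem B

Let $\mathrm{Exp}(Y)$ be the large space of exponentiable functors to $Y$. Flagged $(\infty,n)$-categories are the Segal presheaves on $\Theta_n$ [AF18]. Put $\theta=C_2\sqcup_{C_0}C_2$. It suffices to show that

$$\mathrm{Exp}(\theta)\to\mathrm{Exp}(C_2)\times_{\mathrm{Exp}(C_0)}\mathrm{Exp}(C_2)$$

is not surjective on components.

Define two strict $2$-categories $M$ and $N$. In both, endomorphism categories are terminal and all unlisted hom categories are empty.

- $M$ has objects $x,c,c'$, with $M(c,c')=*$, $M(x,c)=\partial[1]$ and $M(x,c')=[1]$.
- $N$ has objects $c,c',z$, with $N(c,c')=*$, $N(c',z)=\partial[1]$ and $N(c,z)=[1]$.

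In both, composition with $c\to c'$ is the inclusion $\partial[1]\subset[1]$.

Map $M$ to $C_2$ by $x\mapsto0$ and $c,c'\mapsto1$. Map $N$ to $C_2$ by $c,c'\mapsto0$ and $z\mapsto1$. On homs, use the inclusions into $C_2(0,1)=[1]$. Both functors are exponentiable, since their target is a cell. They share the fibre $\{c\to c'\}$, so they define a point of the pullback above.

Suppose this point comes from an exponentiable functor $X\to\theta$. By Theorem A,

$$X(x,z)\simeq\int^{w\in\{c\to c'\}}M(x,w)\times N(w,z)\simeq\big(\partial[1]\times[1]\big)\sqcup_{\partial[1]\times\partial[1]}\big([1]\times\partial[1]\big).$$

This is the free category on the boundary of a square. Its functor to $\theta(0,2)=[1]\times[1]$ is the evident one.

The composite $00\to10\to11$ in $X(x,z)$ does not factor through $01$, although its image in $[1]\times[1]$ does. So the corresponding map (1) for this hom functor is the inclusion of one point into two points. This contradicts Theorem A. ∎

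## 7. Sound patterns: proof of Theorem D

Here $\mathcal V$ is the category of spaces. An algebrad $Y$ over a sound pattern is itself a sound pattern, and $Y$-algebrads are the $\mathcal O$-algebrads over $Y$ [BHS25, Lemma 4.1.15, Corollary 4.1.17]. For the first assertion we may therefore assume that $Y$ is terminal.

**Step 1: locally invertible maps.** Soundness says that for every active $h\colon x\rightsquigarrow y$, limits over $\mathcal O^{\rm el}_{x/}$ can be computed as $\lim_\iota\lim_{\mathcal O^{\rm el}_{x^\iota/}}$ [BHS25, Observation 3.3.6].

For a locally invertible $w\colon y'\rightsquigarrow y$, this says that the functor $\mathcal O^{\rm el}_{y/}\to\mathcal O^{\rm el}_{y'/}$, $\iota\mapsto\iota w$, is initial. It is a map of left fibrations over $\mathcal O^{\rm el}$, so it is an equivalence. In particular, $wh'$ and $h'$ have the same components.

Call an arrow of $T=L\,\mathrm{Sp}[t]$ *neutral* if all its components are trivial. A neutral arrow lies over a locally invertible map. Conversely, by (T2), (F1) and the equivalence just proved, a locally invertible $w$ has a unique neutral lift $\bar w\colon\bar y'\to\bar y$ with any given target. Composition with it gives an equivalence

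$$T^{h'}(\bar x,\bar y')\simeq T^{wh'}(\bar x,\bar y),\tag{6}$$

since (T2) expresses both sides as the same limit.

**Step 2: enlarged spines.** For a presheaf $G$, put $\widehat G=\mathrm{colim}_{[s]\to G}L[s]$, with the colimit taken in presheaves. The map $G\to\widehat G$ is an $L$-equivalence, so markings extend along it. The functor of §2.1 is $F(G)=L(X\times\widehat G)$.

Let $\mathcal W\subset\mathcal O^{\rm act}_{/e}$ be the wide subcategory of locally invertible maps. We claim that $G=\mathrm{Sp}[t]$ has the following properties.

- (a) $\widehat G^0$ is constant with value $G(e)$, and $P_{p,\bullet}(\widehat G)$ is constant for each $p$.
- (b) $P_{\bullet,0}(\widehat G)$ is the nerve of the right fibration over $\mathcal W$ freely generated by $G^+$, and its edges are neutral.

The fibration in (b) is $\coprod_{g\in G^+}\mathcal W_{/u_g}$, where $u_g$ is the corolla underlying $g$.

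Both properties are stable under colimits of marked presheaves $G$. Indeed, all the constructions involved preserve colimits, and right fibrations over a fixed simplicial space are closed under colimits. By (T2) it suffices to treat roots and corollas. For roots, use (F1) and (F2).

For a corolla $u$ we have $\widehat G=L[u]$, and (a) follows from (F1) and the Segal condition. As in §5, an arrow whose target lies entirely in layer $0$ is neutral. By Step 1, its source also lies entirely in layer $0$.

So by (F2), every positive operation is uniquely of the form $g\circ\bar w$, and only neutral arrows can precede it. Uniqueness of neutral lifts now gives (b).

**Step 3: the criterion.** Put $A=X\times\widehat G$, $B=LA$ and $B'=X\times T$. By (a), Corollary 3.3 applies to $A$. So $\gamma\colon B\to B'$ is an equivalence on colours and trivial operations, and $B$ is complete.

It follows that $X$ is exponentiable if and only if $\gamma$ is an equivalence for every tree $t$. For necessity, use Lemma 2.1(a), since $\widehat G$ is a colimit of complete algebrads. For sufficiency, use Lemma 2.1(b) and the completeness argument of §5.

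Let $\beta=g\circ\eta$ be a positive operation of $T$, with $g$ over $u$ and $\eta$ over $h$. By (b), the fibre $R^T_\bullet(\widehat G)_\beta$ is the nerve of the category of triples $(g',w,\eta')$ equipped with an equivalence $g'\circ\bar w\circ\eta'\simeq\beta$.

Sending a triple to $(g',\bar w\circ\eta')$ defines a functor to the contractible space of factorizations in (F2). So the category is equivalent to its fibre over $(g,\eta)$. This fibre is the category of factorizations $\eta\simeq\bar w\circ\eta'$, which is $\mathcal F(h)$ by (6).

We also have

$$R_\bullet^{B'}(A)\simeq Q_{1+\bullet,0}(X)\times_{Q_{1+\bullet,0}(1)}R^T_\bullet(\widehat G).$$

Let $\beta_X$ be a lift of $uh$ to $X$. The fibre of $R_\bullet^{B'}(A)$ over $(\beta_X,\beta)$ is then the nerve of $\mathcal F(\beta_X\mid u,h)$.

Now suppose every $\gamma_{\eta^\iota}$ is an equivalence, and consider the square (5). Over a simplex of $\mathcal F(h)$ with first arrow $\eta'$, its left map is a base change of $\gamma_{\eta'}$. This is an equivalence, because $\eta'$ and $\eta$ have the same components.

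Hence $\gamma_\beta$ is an equivalence if and only if all the categories $\mathcal F(\beta_X\mid u,h)$ are weakly contractible. Lemma 4.3 gives sufficiency of the criterion. Taking $t=(h,u)$, with $\beta$ the composite of its two edges, gives necessity.

**Step 4: when (CC) is necessary.** If $\mathcal O$ is separated, apply Theorem C. Otherwise choose a noninvertible, locally invertible $w\colon y'\rightsquigarrow y$ and a corolla $u\colon y\rightsquigarrow e$.

Let $Y=L[u]$ and $X=L[uw]$, with generating operations $g$ and $g'$. Define $f\colon X\to Y$ by $g'\mapsto g\circ\bar w$. It preserves markings.

The map $f$ satisfies the criterion just proved. To see this, take an arrow $h$ followed by an operation $v$ in $Y$, and a lift $\beta$ of $vh$.

- If $v$ is trivial, then $\mathcal F(\beta\mid v,h)$ has the terminal object $(\beta,\mathrm{id})$.
- If $v$ is positive, then $h$ is neutral by Step 2, so it is locally invertible in $Y$. Then $\mathcal F(\beta\mid v,h)$ has the initial object $(\mathrm{id},\beta)$.

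So $f$ is exponentiable.

Suppose that $g'$ had a factorization $\alpha\circ\zeta$ over $(\bar w,g)$. Then $\alpha$ is positive. Uniqueness in (F2) for $X$ gives $\alpha\simeq g'\circ\bar v$ for a locally invertible $v$ with $vw$ invertible. Applying $f$ gives $g\simeq g\circ\bar w\circ\bar v$. By (F2) for $Y$, the map $wv$ is invertible too. So $w$ is invertible, a contradiction.

The factorization category in (CC) is therefore empty, and the exponentiable map $f$ violates (CC). ∎
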